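# A short proof of the Matsuyama–Ruzhansky dispersive estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuyama and Ruzhansky proved $L^p$–$L^q$ decay estimates for strictly hyperbolic equations with time-dependent coefficients, assuming control of only one derivative of the coefficients. We give a short, self-contained proof. The solution is written as a superposition of waves with constant-coefficient phases, and one lemma in one variable handles both convex and non-convex characteristics. The same argument weakens the moment condition, lowers the Sobolev index to the optimal value $n(1/p-1/q)$, and gives an $L^1$–$L^\infty$ estimate.

## 1. Introduction

### Setting

With $D=-i\partial$, consider on $\mathbb R\times\mathbb R^n$ the problem

$$
D_t^m u+\sum_{\substack{|\nu|+j=m\\ j<m}}a_{\nu,j}(t)D_x^\nu D_t^j u=0,\qquad D_t^ku(0)=f_k\in C_0^\infty\quad(0\le k<m). \tag{1}
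$$

Throughout, the coefficients are locally Lipschitz and

$$\Psi:=\sum|a_{\nu,j}'|\in L^1(\mathbb R).$$

The characteristic roots $\varphi_1(t,\xi)<\dots<\varphi_m(t,\xi)$ are real and uniformly separated for $t\in\mathbb R$, $|\xi|=1$. Their limits as $t\to\pm\infty$ are denoted by $\varphi_j^\pm(\xi)$.

Let $\varphi\in C^\infty(\mathbb R^n\setminus0)$ be real and positively homogeneous of degree one. For $\xi\neq0$ and $v\notin\mathbb R\xi$, put

$$\operatorname{ord}(\xi,v)=\inf\{k\ge2:\partial_v^k\varphi(\xi)\ne0\}.$$

The *Sugimoto indices* of $\varphi$ are

$$
\gamma(\varphi)=\sup_\xi\sup_v\operatorname{ord}(\xi,v),\qquad 
\gamma_0(\varphi)=\sup_\xi\inf_v\operatorname{ord}(\xi,v). \tag{2}
$$

There are two cases, each with its own decay exponent $\sigma$.

- **(i)** Each $\varphi_j^\pm$ is convex or concave. Put $\gamma=\max\gamma(\varphi_j^\pm)$ and $\sigma=(n-1)/\gamma$.
- **(ii)** No convexity is assumed. Put $\gamma=\max\gamma_0(\varphi_j^\pm)$ and $\sigma=1/\gamma$.

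If $n=1$ or $\gamma=\infty$, put $\sigma=0$.

In [MR], convexity and the indices are expressed through the level sets $\{\varphi_j^\pm=1\}$. The roots are normalised there to be positive, by subtracting a linear function and changing sign if necessary (see the discussion after [MR, Proposition 4.3]). Our formulation needs no normalisation. Section 5 checks that it covers theirs. It also shows that directions in which a root vanishes must be counted, as they are in (2), since otherwise the estimate is false.

Let $1/p+1/q=1$, $\theta=1/p-1/q$, and $\|f\|_{\dot L^p_r}=\||D|^rf\|_p$. For $0\le l<m$ and a multi-index $\alpha$, put $r_k=l+|\alpha|-k$. The estimate in question is

$$
\|D_t^lD_x^\alpha u(t)\|_q\le C(1+|t|)^{-\sigma\theta}\sum_{k=0}^{m-1}\Big(\|f_k\|_{\dot L^p_{r_k+N}}+\|f_k\|_{\dot L^p_{r_k}}\Big), \tag{3}
$$

with $C$ independent of $t\in\mathbb R$ and of the data.

### Known results

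Such estimates go back to Strichartz [St] and Brenner [Br] for the wave equation, and to Sugimoto [S1, S2] for higher-order equations with constant coefficients. Matsuyama [M] treated wave equations with a Lipschitz speed. The general result is the following.

**Theorem A** (Matsuyama–Ruzhansky [MR, Theorem 1.1]). *In either case, suppose that $(1+|t|)^{\lfloor\sigma\rfloor+1}\Psi\in L^1$ and $1<p\le2$. Then (3) holds with $N=(n-\sigma+\lfloor\sigma\rfloor+1)\theta$.*

Ruzhansky and Wirth [RW] treat systems and avoid the additional loss of derivatives. They assume bounds on higher time derivatives of the coefficients, so their result does not contain Theorem A. I know of no proof of Theorem A other than the original one.

### What is new

**Theorem 1.** *In either case, let $1\le p\le2$ and suppose that*

$$(1+|t|)^{\max(1,\sigma\theta)}\Psi\in L^1(\mathbb R).$$

*Then (3) holds for every $N\ge n\theta$ if $p>1$, and for every $N>n$ if $p=1$.*

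This contains both cases of Theorem A, because $\max(1,\sigma\theta)\le\lfloor\sigma\rfloor+1$ and $\sigma<\lfloor\sigma\rfloor+1$. For $p<2$ the index $n\theta$ cannot be lowered: at $t=0$, (3) includes the inequality $\|f\|_q\le C(\||D|^Nf\|_p+\|f\|_p)$, and scaling forces $N\ge n\theta$.

The main contribution is the proof, which occupies Sections 2–4. It rests on three observations.

1. **The phase can be frozen.** The difference $\int_0^t\varphi_j\,ds-t\varphi_j^+$ is a symbol of order one, uniformly in $t\ge0$, and its exponential can be put into the amplitude. No time-dependent geometry remains. In particular, we need not know whether the time-dependent level sets are convex.
2. **One norm controls all amplitudes.** It is submultiplicative, so the ODE estimate takes one line. It also gives a single bound for all frequencies and times, good enough for Theorem A to follow by summing a geometric series.
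3. **Critical points need not be located.** In the convex case we use flat slices, with polar coordinates centred at a minimum of the phase on each slice. This covers the stationary and non-stationary regions together.

The proof in [MR] constructs limiting amplitudes and error terms, studies moving level sets and their Gauss maps, and treats three frequency zones and small times separately. It imports a multidimensional van der Corput theorem [R], Hörmander's $L^p$–$L^q$ multiplier theorem, and Besov embeddings. Our proof of Theorem A uses none of these. Beyond calculus, it needs only Plancherel's theorem, Young's inequality and Riesz–Thorin interpolation. The Littlewood–Paley theorem is used only for the new endpoint $N=n\theta$.

Several ingredients are classical. The variation of constants in Section 4 is that of Levinson's theorem [CL], as in [MR]. The splitting of the phase was used for $L^2$ scattering in [MR2]. Radial integration by parts, with inequalities such as (4) below, is the usual approach to convex phases of finite type; see [BNW, S1, R]. We prove all that we use from these sources.

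## 2. A lemma in one variable

**Lemma 2.** *Let $\gamma\ge2$ and $d\ge1$ be integers, and let $0<\rho_0\le1$, $M\ge1$, $\mu>0$. Let $F\in C^\infty[0,\rho_0]$ be real, with $|F'|$ nondecreasing and*

$$\sum_{k=2}^{\gamma}|F^{(k)}|\ge C_0^{-1},\qquad |F^{(k)}|\le C_0\quad(2\le k\le\gamma+d+1).$$

*Let $a\in C^d[0,\rho_0]$ satisfy $|a^{(k)}|\le C_0M^k$ for $0\le k\le d$. If $d\ge2$, suppose also that $a$ vanishes near $\rho_0$. Then*

$$\Big|\int_0^{\rho_0}e^{i\mu F(\rho)}a(\rho)\rho^{d-1}\,d\rho\Big|\le C\,(M/\mu)^{d/\gamma},$$

*where $C$ depends only on $C_0,\gamma,d$.*

*Proof.* Put $J=\gamma+d$ and let $0<h\le\rho\le\rho_0$. By monotonicity, the function $z\mapsto F'(\rho-hz)$ is bounded on $[0,1]$ by $|F'(\rho)|$. Its Taylor polynomial of degree $J-1$ at $z=0$ is therefore bounded there by $|F'(\rho)|+C_0h^J$. All norms on polynomials of degree less than $J$ are equivalent, so

$$S:=\sum_{k=1}^Jh^{k-1}|F^{(k)}(\rho)|\le C_1\big(|F'(\rho)|+h^J\big).$$

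By hypothesis $S\ge h^{\gamma-1}/C_0$, whence $h^J\le C_0hS$. Take $h=\delta\rho$ with $\delta=\min(1,(2C_0C_1)^{-1})$. Then $S\le2C_1|F'(\rho)|$, and so

$$
|F'(\rho)|\ge c\rho^{\gamma-1},\qquad |F^{(k)}(\rho)|\le C\rho^{1-k}|F'(\rho)|\quad(1\le k\le J). \tag{4}
$$

The chain rule now gives

$$
|(1/F')^{(k)}(\rho)|\le C\rho^{1-\gamma-k}\qquad(0\le k\le d). \tag{5}
$$

Put $\varepsilon=(M/\mu)^{1/\gamma}$. Fix a smooth function $\zeta$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and define

$$g_0=\zeta(\rho/\varepsilon)\,a(\rho)\rho^{d-1},\qquad g_{j+1}=i\Big(\frac{g_j}{\mu F'}\Big)'.$$

Replacing $a\rho^{d-1}$ by $g_0$ changes the integral by $O(\varepsilon^d)$. Each $g_j$ vanishes for $\rho\le\varepsilon$. Since $M\ge1$ and $\rho\le1$, Leibniz's rule, (5) and induction on $j$ give

$$|g_j^{(k)}(\rho)|\le C\rho^{d-1}(M/\rho)^k(\varepsilon/\rho)^{\gamma j}\qquad(j+k\le d).$$

Indeed, each step contributes the factor $(M/\rho)\,\mu^{-1}\rho^{1-\gamma}=(\varepsilon/\rho)^\gamma$.

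Integrating by parts $d$ times turns $\int e^{i\mu F}g_0$ into $\int e^{i\mu F}g_d$, which is bounded by

$$C\int_\varepsilon^\infty\rho^{d-1}(\varepsilon/\rho)^{\gamma d}\,d\rho\le C\varepsilon^d.$$

A boundary term occurs only if $d=1$ and $\rho_0>\varepsilon$. It is then at most $C\mu^{-1}\varepsilon^{1-\gamma}\le C\varepsilon$. ∎

## 3. Waves with a fixed phase

For $s\ge0$ and a scalar or matrix function $b\in C^n(\mathbb R^n\setminus0)$, define

$$\|b\|_{(s)}=\sup_{\xi\ne0}\sum_{|\beta|\le n}\frac{|\partial^\beta b(\xi)|}{\beta!\,(1+s+|\xi|^{-1})^{|\beta|}},$$

using the operator norm for matrices. This norm is nonincreasing in $s$. By Leibniz's rule,

$$\|b_1b_2\|_{(s)}\le\|b_1\|_{(s)}\|b_2\|_{(s)}.$$

Moreover, for real $\psi$ and uniformly in $s$,

$$
|\partial^\beta\psi|\le C(1+s)|\xi|^{1-|\beta|}\quad(1\le|\beta|\le n)\quad\Longrightarrow\quad\|e^{i\psi}\|_{(s)}\le C'. \tag{6}
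$$

This follows from the chain rule, since $(1+s)|\xi|^{1-k}\le(1+s+|\xi|^{-1})^k$ for $k\ge1$.

**Proposition 3.** *Let $\varphi$ be one of the $\varphi_j^+$, and let $1\le p\le2$. For all $s,t\ge0$, all $\lambda>0$, and all Schwartz functions $g$ with $\hat g$ supported in $\lambda/2\le|\xi|\le2\lambda$,*

$$\|e^{it\varphi(D)}b(D)g\|_q\le C\|b\|_{(s)}\Big(\frac{1+s}{1+t}\Big)^{\sigma\theta}(\lambda^n+\lambda^{n-\sigma})^\theta\,\|g\|_p .$$

*Proof.* Normalise $\|b\|_{(s)}=1$. Fix $\chi\in C_0^\infty(\mathbb R^n\setminus0)$ equal to $1$ for $1/2\le|\eta|\le2$. The operator $e^{it\varphi(D)}b(D)\chi(D/\lambda)$ is uniformly bounded on $L^2$, and its convolution kernel is

$$K(x)=\Big(\frac{\lambda}{2\pi}\Big)^n\int e^{i\lambda(x\cdot\eta+t\varphi(\eta))}a(\eta)\,d\eta,\qquad a(\eta)=b(\lambda\eta)\chi(\eta).$$

By Riesz–Thorin it suffices to prove

$$|K(x)|\le C\lambda^n(1+\lambda^{-1})^\sigma\Big(\frac{1+s}{1+t}\Big)^\sigma .$$

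This is trivial if $t\le1$ or $\sigma=0$. Otherwise put

$$\mu=\lambda t,\qquad M=1+\lambda(1+s),\qquad\Phi(\eta)=\varphi(\eta)+x\cdot\eta/t.$$

Then $|\partial^\beta a|\le CM^{|\beta|}$ for $|\beta|\le n$, and $M/\mu\le(1+\lambda^{-1})(1+s)/t$. It remains to show that

$$
\Big|\int e^{i\mu\Phi}a\,d\eta\Big|\le C(M/\mu)^\sigma. \tag{7}
$$

By a fixed finite partition of unity, we may assume that $a$ is supported in the interior of a closed ball $\Omega$ with centre $\eta_0\neq0$ and sufficiently small radius, at most $\frac12\min(1,|\eta_0|)$. Derivatives of $\Phi$ of order at least two are those of $\varphi$, so the constants below do not depend on $x/t$.

*Case (i).* No unit vector $v\perp\eta_0$ is parallel to any $\eta\in\Omega$, since $\eta\cdot\eta_0>0$. By (2) and compactness,

$$\sum_{k=2}^\gamma|\partial_v^k\varphi(\eta)|\ge c>0\qquad(\eta\in\Omega,\ v\perp\eta_0,\ |v|=1).$$

Slice $\Omega$ by hyperplanes orthogonal to $\eta_0$. On a given slice, let $\eta_*$ be a minimum point of $\Phi$ if $\varphi$ is convex, and a maximum point if $\varphi$ is concave. The point $\eta_*$ may lie on the boundary.

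Use polar coordinates in the slice, centred at $\eta_*$. Along each ray, up to its exit from $\Omega$, the function $F(\rho)=\Phi(\eta_*+\rho v)$ is convex with a minimum at $0$, or concave with a maximum at $0$. Hence $|F'|$ is nondecreasing. Also, $a$ vanishes near the exit point. Lemma 2 with $d=n-1$ bounds each radial integral by $C(M/\mu)^{(n-1)/\gamma}$. Integrating over the directions and then over the slices gives (7).

*Case (ii).* By (2), there are a unit vector $v$ and an integer $2\le k\le\gamma$ with $\partial_v^k\varphi(\eta_0)\ne0$. Take $\Omega$ so small that $|\partial_v^k\varphi|\ge c>0$ on it.

Let $F$ be the restriction of $\Phi$ to a chord of $\Omega$ parallel to $v$. By Rolle's theorem, $F'$ and $F''$ each have fewer than $k$ zeros. These zeros cut the chord into at most $2\gamma$ intervals on which $|F'|$ is monotone. Orient each interval so that $|F'|$ increases, and apply Lemma 2 with $d=1$. Summing over the intervals and integrating over the chords gives (7). ∎

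## 4. Proof of Theorem 1

We take $t\ge0$ and use only the roots $\varphi_j^+$. Negative times follow by the substitution $(t,x)\mapsto(-t,-x)$. Primes now denote time derivatives.

### Step 1. Variation of constants

Since $\Psi\in L^1$, the coefficient vectors $(a_{\nu,j}(t))$ form a bounded set. On its compact closure the roots remain real and separated. By the implicit function theorem, they are smooth functions of the coefficients and of $\xi\ne0$. Homogeneity then gives, for almost every $t$,

$$
|\partial_\xi^\beta\varphi_j|\le C_\beta|\xi|^{1-|\beta|},\qquad|\partial_\xi^\beta\varphi_j'|\le C_\beta\Psi(t)|\xi|^{1-|\beta|}. \tag{8}
$$

Put

$$\Lambda=\operatorname{diag}(\varphi_j),\qquad\Theta(t)=\int_0^t\Lambda(s)\,ds,\qquad V=\big((\varphi_j/|\xi|)^l\big)_{0\le l<m,\ 1\le j\le m}.$$

The Vandermonde determinant $\det V$ is bounded away from zero. Thus (8) and (6) give

$$
\|V(s)^{\pm1}\|_{(0)}\le C,\qquad\|V'(s)\|_{(0)}\le C\Psi(s),\qquad\|e^{\pm i\Theta(s)}\|_{(s)}\le C. \tag{9}
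$$

By (1), the vector $U=(|\xi|^{-l}D_t^l\hat u)_{0\le l<m}$ solves $U'=iAU$, where $A/|\xi|$ is a companion matrix and $AV=V\Lambda$. Substitution shows that $U(t)=E(t)U(0)$, where

$$E=Ve^{i\Theta}Z,\qquad Z'=BZ,\qquad Z(0)=V(0)^{-1},\qquad B=-e^{-i\Theta}V^{-1}V'e^{i\Theta}.$$

By (9), $\|B(\tau)\|_{(s)}\le C\Psi(\tau)$ for $0\le\tau\le s$. Since the norm is submultiplicative, the Picard series for $Z$ gives

$$
\|Z(s)\|_{(s)}\le Ce^{C\|\Psi\|_1},\qquad\text{and hence}\qquad\|Z'(s)\|_{(s)}\le C\Psi(s). \tag{10}
$$

### Step 2. Freezing the phase

Let $\Lambda^+=\operatorname{diag}(\varphi_j^+)$. By Fubini's theorem,

$$R(t):=\Theta(t)-t\Lambda^+=-\int_0^\infty\min(s,t)\,\Lambda'(s)\,ds.$$

Since $\int_0^\infty s\Psi(s)\,ds<\infty$, (8) and (6) give $\|e^{iR(t)}\|_{(0)}\le C$ uniformly in $t$. Now write

$$E(t)=V(t)\,e^{it\Lambda^+}e^{iR(t)}\Big(Z(0)+\int_0^tZ'(s)\,ds\Big).$$

By (9) and (10), each entry of $E(t)$ has the form

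$$\sum_{j=1}^me^{it\varphi_j^+}\Big(b_j+\int_0^tb_{j,s}\,ds\Big),\qquad\|b_j\|_{(0)}\le C,\quad\|b_{j,s}\|_{(s)}\le C\Psi(s).$$

The amplitudes depend on $t$, but their bounds do not. Apply Proposition 3 to each term and integrate in $s$. Since $\int_0^\infty(1+s)^{\sigma\theta}\Psi(s)\,ds<\infty$, we obtain

$$
\|E_{lk}(t,D)g\|_q\le C(1+t)^{-\sigma\theta}(\lambda^n+\lambda^{n-\sigma})^\theta\|g\|_p \tag{11}
$$

for all $g$ as in that proposition.

### Step 3. Summation

Let $\Delta_\lambda$, $\lambda\in2^{\mathbb Z}$, be the usual smooth dyadic decomposition, with symbols supported in $\lambda/2\le|\xi|\le2\lambda$. Young's inequality and scaling give $\|\Delta_\lambda f\|_p\le C\|f\|_p$. They also give

$$
\|P(D)\Delta_\lambda f\|_p\le C\lambda^r\|\Delta_\lambda f\|_p \tag{12}
$$

whenever $P\in C^\infty(\mathbb R^n\setminus0)$ is homogeneous of degree $r\in\mathbb R$.

Put $w=D_t^lD_x^\alpha u(t)$, so that

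$$\hat w=\sum_kE_{lk}(t,\xi)\,\xi^\alpha|\xi|^{l-k}\hat f_k .$$

The function $\hat w$ decreases rapidly at infinity, because $E$ is bounded. It is bounded near $0$, because the ODE for $\hat u$ has coefficients polynomial in $\xi$. Hence $w=\sum_\lambda\Delta_\lambda w$ in $L^2$. By (11) and (12),

$$
\|\Delta_\lambda w\|_q\le C(1+t)^{-\sigma\theta}\,c_\lambda\sum_k\Big(\|\Delta_\lambda|D|^{r_k+N}f_k\|_p+\|\Delta_\lambda|D|^{r_k}f_k\|_p\Big), \tag{13}
$$

where

$$c_\lambda=\frac{(\lambda^n+\lambda^{n-\sigma})^\theta}{1+\lambda^N}.$$

If $p<2$ and $N>n\theta$, then $\sum_\lambda c_\lambda<\infty$, because $\sigma<n$. Summing (13) proves (3). If $p=2$, (3) follows from Plancherel's theorem and the boundedness of $E$. This already proves Theorem A.

It remains to treat $N=n\theta$ with $1<p<2$. The Littlewood–Paley theorem and Minkowski's inequality give the standard bounds [BCD, Chapter 2]

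$$\|w\|_q^2\le C\sum_\lambda\|\Delta_\lambda w\|_q^2,\qquad\sum_\lambda\|\Delta_\lambda f\|_p^2\le C\|f\|_p^2.$$

Since $c_\lambda$ is bounded, taking $\ell^2$ norms in (13) proves (3). ∎

## 5. The level-set form of the hypotheses

This section compares our formulation with that of [MR]. It is not used in the proof of Theorem 1.

Let $n\ge2$, let $\varphi$ be a limiting root, and put $\Sigma_\varphi=\{\varphi=1\}$. The symmetry

$$\varphi_j^\pm(-\xi)=-\varphi_{m+1-j}^\pm(\xi)$$

shows that a hypothesis on all the sets $\{\varphi_j^\pm=1\}$ also applies to the sets $\{\varphi_j^\pm=-1\}$.

### Orders of contact

Fix $\xi\in\Sigma_\varphi$ and put $h(\eta)=\varphi(\eta)-\nabla\varphi(\xi)\cdot\eta$. By Euler's identity, $\operatorname{ord}(\xi,v)$ is the order of vanishing of $h(\xi+\rho v)$ at $\rho=0$. Since

$$h\big(\xi+\rho(v+c\xi)\big)=(1+c\rho)\,h\Big(\xi+\frac{\rho}{1+c\rho}\,v\Big),$$

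this order is unchanged when we add a multiple of $\xi$ to $v$. We may therefore take $v$ tangent to $\Sigma_\varphi$. Then $h(\xi+\rho v)=\varphi(\xi+\rho v)-1$, so $\operatorname{ord}(\xi,v)$ is the order of contact between the tangent line and the normal section of $\Sigma_\varphi$ in the direction $v$.

Thus (2) gives exactly the indices of [MR] when $\varphi>0$. Since (2) is invariant under changing sign and adding linear functions, it also gives the indices of the normalised roots used there.

### Convexity

Suppose that every level set is convex, in the sense that it is empty or one of the two regions it bounds is convex. We check that (i) holds. If $\varphi$ has no zeros on $\mathbb R^n\setminus0$, this is immediate: $|\varphi|$ is the Minkowski functional of a convex body.

In general, assume $\varphi\not\equiv0$ and put $\Gamma_\pm=\{\pm\varphi>0\}$. Their union is dense, by analyticity. By homogeneity, each nonempty $\Gamma_\pm$ satisfies one of the following:

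- $\{\pm\varphi\le1\}$ is convex. Then the complement of $\Gamma_\pm$ is convex, and $\pm\nabla^2\varphi\ge0$ on $\Gamma_\pm$.
- $\{\pm\varphi\ge1\}$ is convex. Then $\Gamma_\pm$ is convex, and $\pm\nabla^2\varphi\le0$ on $\Gamma_\pm$.

If one cone is empty, or the Hessian has the same sign on both, then $\varphi$ is convex or concave by density.

Otherwise both cones are convex, or both complements are. In either event a hyperplane $H$ through $0$ separates the cones, and $\varphi=0$ on $H$. On each parallel hyperplane, $\varphi$ is convex or concave. It is also bounded there, being Lipschitz and zero on $H$, so it is constant there. Homogeneity and smoothness then force $\varphi$ to be linear. Hence (i) holds in all cases.

### Directions in which a root vanishes

Unnormalised level sets miss these directions, and Theorem A would be false if they were omitted from the indices. For example, $D_t(D_t^2-|D_x|^2)$ has the same nonempty level set as the wave operator, yet it has stationary solutions.

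It is not enough to exclude roots that vanish identically. Take $n=2$, a small $\epsilon>0$, and the symbol

$$\tau^3-|\xi|^2\tau+\epsilon(\xi_1^3-3\xi_1\xi_2^2).$$

For a root written as $|\xi|g(\omega)$ in polar coordinates, $\operatorname{ord}-2$ is the order of vanishing of $g+g''$. The outer roots have $g+g''=\pm1+O(\epsilon)$. The middle root $\varphi$ has $g=G(z)$, where $z=\epsilon\cos3\omega$ and $G$ is the odd local inverse of $g\mapsto g-g^3$. Hence

$$g+g''=G(z)-9zG'(z)+9(\epsilon^2-z^2)G''(z)=\big(-8+O(\epsilon^2)\big)z.$$

The order is therefore $2$ at every point of every level set, but it is $3$ at a unit vector $\xi_0$ with $\varphi(\xi_0)=0$.

For large $t$, let $\hat f\ge0$ be a bump function on a rectangle centred at $\xi_0$, with radial side $c$ and transverse side $ct^{-1/3}$. If $c$ is small, then $t|\varphi(\xi)-\nabla\varphi(\xi_0)\cdot\xi|\le\frac12$ on this rectangle. So $|e^{it\varphi(D)}f|\gtrsim t^{-1/3}$ on a set of measure $\gtrsim t^{1/3}$, and

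$$\|e^{it\varphi(D)}f\|_q\gtrsim t^{-\theta/3}\|f\|_p.$$

Estimate (3) extends by density to the data $f_k=\varphi(D)^kf$, whose norms are $O(\|f\|_p)$ by (12). For $p<2$, the rate $t^{-\theta/2}$ suggested by the unnormalised level sets therefore fails. The rate $t^{-\theta/3}$ given by Theorem 1 is exact for this equation.
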